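\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\textsc{Theorem}}[section]
\newtheorem{lem}[thm]{\textsc{Lemma}}
\newtheorem{prop}[thm]{\textsc{Proposition}}
\newtheorem{cor}[thm]{\textsc{Corollary}}
\theoremstyle{definition}
\newtheorem*{defn}{\textsc{Definition}}

\DeclareMathOperator{\spec}{spec}
\newcommand{\h}{\mathcal H}
\newcommand{\Gr}{\mathcal G}

\title{\textsc{Characters of Beurling-Fourier Algebras\\ and Parseval's Formula}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giselsson and Turowska showed that, under two non-degeneracy conditions, a character of a Beurling-Fourier algebra determines a point of an abstract complexification of the underlying locally compact group. We give a short proof of this theorem. The antipode identity at its centre is read off from Parseval's formula, and no duality theorem is used. We also verify the two conditions, by a single argument, for all weights extended from closed [SIN]-subgroups.
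\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 46J15, 43A30, 22D25.

\section{Introduction}

Let $G$ be a locally compact group with left regular representation $\lambda$. The coefficients of $\lambda$ form the Fourier algebra $A(G)$, whose dual is the group von Neumann algebra $VN(G)$. Eymard \cite{Eym} proved that the characters of $A(G)$ are the evaluations at points of $G$. Equivalently, the only non-zero $T\in VN(G)$ with $\Gamma(T)=T\otimes T$, where $\Gamma$ is the coproduct, are the translations $\lambda(s)$.

Weighted versions $A(G,\omega)$ of the Fourier algebra, called Beurling-Fourier algebras, were introduced in \cite{LS,LST,ORS}, and they can have more characters. Ludwig, Spronk and Turowska \cite{LST} located these in the complexification of $G$ when $G$ is compact. Ghandehari, Lee, Ludwig, Spronk and Turowska \cite{GLLST} did so for several Lie groups, one group at a time. A general result was then obtained by Giselsson and Turowska \cite[Theorem 4.5]{GT}. They view a character as an operator $\sigma\in VN(G)$ and show, under two non-degeneracy conditions, that
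\begin{equation}\label{key}
S(\sigma)\sigma=S(\omega)\omega,
\end{equation}
where $S$ is the antipode, and that the closure $T$ of $\sigma\omega^{-1}$ satisfies $\Gamma(T)=T\otimes T$. For later work that uses \cite{GT} see \cite{LL,AGST}.

In this paper we give a simpler proof of that theorem, in its full generality. The original proof obtains \eqref{key} by computing the antipode on slices of a twisted multiplicative unitary \cite[Lemma 4.1, Proposition 4.2]{GT}. It also uses the above description of the bounded solutions of $\Gamma(T)=T\otimes T$ to show that $\sigma$ has dense range \cite[Lemma 4.4]{GT}. We need neither.

Our starting point is that \eqref{key} says that the integral $\int_G(\sigma\xi)^2$, for $\xi\in L^2(G)$, does not depend on $\sigma$. This integral is unchanged when $\sigma\xi$ is translated, and Parseval's formula expands it as a sum of squares of coefficients. The result is the identity
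\[
\int_G(\sigma\xi)(s)^2\,ds=\sum_j\langle A_j^2\theta,\theta\rangle ,
\]
where $\theta$ is any unit vector in the range of $\sigma^*$ and the operators $A_j$ do not involve $\sigma$. So \eqref{key} holds as soon as the ranges of $\sigma^*$ and $\omega^*$ share a unit vector. The density of the range of $\sigma$ follows from the continuity of the same kind of coefficients.

Two ingredients come from \cite{GT} and are proved again here. The operators $A_j$, and the way $\omega$ intertwines them with multiplication operators, appear in \cite[Lemma 2.8]{GT}, although they are not used in the proof of the theorem there. Our last step, the passage from \eqref{key} to $T$, is the argument of \cite{GT} condensed to an equality of graphs.

Sections 2 and 3 contain the definitions. The theorem is proved in Section 4.1. In Section 4.2 we shorten and extend its applications to weights coming from subgroups, and Section 5 contains some remarks. Results of \cite{GT} are numbered as in the arXiv version.

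\section{Weight inverses and characters}

We write $\h=L^2(G)$, with inner product linear in the first variable, and pair $VN(G)$ with $A(G)$ by $(\lambda(s),u)=u(s)$. The coproduct is
\[
\Gamma(x)=W^*(I\otimes x)W,\qquad\text{where }(WF)(s,t)=F(ts,t)\text{ for }F\in L^2(G\times G).
\]
The antipode $S$ is the normal anti-automorphism of $VN(G)$ with $S(\lambda(s))=\lambda(s^{-1})$. By left invariance of Haar measure, it is the transpose for the bilinear form $[\xi,\eta]=\int_G\xi(s)\eta(s)\,ds$:
\begin{equation}\label{transpose}
[x\xi,\eta]=[\xi,S(x)\eta].
\end{equation}
Thus $S(x)\eta=\overline{x^*\bar\eta}$, and $S(x)$ is injective if and only if $x^*$ is.

\begin{defn}[\cite{GT}]
A \emph{weight inverse} is an operator $\omega\in VN(G)$ such that $\omega$ and $\omega^*$ are injective and $\omega\omega^*\otimes\omega\omega^*\le\Gamma(\omega\omega^*)$.
\end{defn}

By Douglas' lemma \cite{Dou}, the inequality means that $\omega\otimes\omega=\Gamma(\omega)\Omega$ for a contraction $\Omega$. As $\Gamma(\omega)$ is injective, $\Omega$ is unique and therefore lies in $VN(G)\bar\otimes VN(G)$. It is called the \emph{$2$-cocycle} of $\omega$.

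The \emph{Beurling-Fourier algebra} $A(G,\omega)$ consists of the functions $\omega u\colon s\mapsto(\lambda(s)\omega,u)$, $u\in A(G)$, with the norm $\|\omega u\|=\|u\|_{A(G)}$ and the pointwise product. Its bounded functionals are the maps $\omega u\mapsto(\sigma,u)$, $\sigma\in VN(G)$, and such a map sends $(\omega u)(\omega v)$ to $(\Gamma(\sigma)\Omega,u\otimes v)$. Hence the Gelfand spectrum is
\begin{equation}\label{spec}
\spec A(G,\omega)=\{\sigma\in VN(G)\mid \sigma\neq0,\ \Gamma(\sigma)\Omega=\sigma\otimes\sigma\}.
\end{equation}
It contains $\omega$ itself.

For $X\in B(\h\otimes\h)$ and $\xi,e\in\h$, define $X_{\xi,e}\in B(\h)$ by
$\langle X_{\xi,e}\theta,\zeta\rangle=\langle X(\xi\otimes\theta),e\otimes\zeta\rangle$.
By the definition of $W$,
\begin{equation}\label{mult}
W_{\xi,e}\text{ is multiplication by the continuous function }t\mapsto\langle\lambda(t)^{-1}\xi,e\rangle .
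\end{equation}
The equation in \eqref{spec} can be written as $(I\otimes\sigma)W\Omega=W(\sigma\otimes\sigma)$, which gives
\begin{equation}\label{inter}
\sigma\,(W\Omega)_{\xi,e}=W_{\sigma\xi,e}\,\sigma\qquad\text{for }\sigma\in\spec A(G,\omega).
\end{equation}

\section{The complexification}

For closed densely defined operators $T_1,T_2$, the algebraic tensor product is closable, and $T_1\otimes T_2$ denotes its closure. A closed densely defined operator $T$ on $\h$ is \emph{affiliated} with $VN(G)$ if its graph is invariant under $U\oplus U$ for every unitary $U\in VN(G)'$. For such $T$ one sets $\Gamma(T)=W^*(I\otimes T)W$.

\begin{defn}[\cite{GT}]
The \emph{$\lambda$-complexification} $G_{\mathbb C,\lambda}$ is the set of non-zero operators $T$ that are affiliated with $VN(G)$ and satisfy $\Gamma(T)=T\otimes T$.
\end{defn}

For bounded operators $a,b$ on a Hilbert space, let $\Gr(a,b)$ be the closure of the set of all pairs $(a\xi,b\xi)$. By continuity,
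\begin{equation}\label{dense}
\Gr(ac,bc)=\Gr(a,b)\quad\text{if $c$ is bounded and has dense range.}
\end{equation}
Suppose that $\Gr(a,b)$ is the graph of a densely defined operator $T$. Approximating each factor of an elementary tensor in the graph norm, we see that $T\otimes T$ has graph $\Gr(a\otimes a,b\otimes b)$ and that $I\otimes T$ has graph $\Gr(I\otimes a,I\otimes b)$.

\section{The spectrum and the complexification}

\subsection{From characters to closed operators}

Fix a weight inverse $\omega$ with $2$-cocycle $\Omega$, and an orthonormal basis $(e_j)$ of $\h$ consisting of real-valued functions.

\begin{prop}\label{parseval}
Let $\xi\in\h$ and put $A_j=(W\Omega)_{\xi,e_j}$. If $\sigma\in\spec A(G,\omega)$ and $\theta\in\sigma^*(\h)$ is a unit vector, then
\begin{equation}\label{formula}
\sum_j\langle A_j^2\theta,\theta\rangle=[\sigma\xi,\sigma\xi].
\end{equation}
\end{prop}

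\begin{proof}
Let $f_j(t)=\langle\lambda(t)^{-1}\sigma\xi,e_j\rangle$. Since the $e_j$ are real, Parseval's formula and left invariance give, for every $t\in G$,
\[
\sum_jf_j(t)^2=[\sigma\xi,\sigma\xi],\qquad\sum_j|f_j(t)|^2=\|\sigma\xi\|^2 .
\]
Write $\theta=\sigma^*\zeta$. The function $\mu=(\sigma\theta)\bar\zeta$ is integrable, with integral $\langle\sigma\theta,\zeta\rangle=\|\theta\|^2=1$. By \eqref{mult} and \eqref{inter}, applied twice,
\[
\langle A_j^2\theta,\theta\rangle=\langle\sigma A_j^2\theta,\zeta\rangle=\int_Gf_j(t)^2\mu(t)\,dt .
\]
Now sum over $j$, using dominated convergence. (Only countably many $j$ contribute, even if $\h$ is not separable: $\mu$ is carried by a countable union of compact sets, on which $t\mapsto\lambda(t)^{-1}\sigma\xi$ has separable range.)
\end{proof}

\begin{lem}\label{range}
If $\Omega^*$ is injective, then so is $\sigma^*$ for every $\sigma\in\spec A(G,\omega)$.
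\end{lem}

\begin{proof}
Suppose that $\sigma^*\xi=0$ with $\xi\ne0$. For all $\theta\in\h$,
\[
\Omega^*W^*(I\otimes\sigma^*)W(\xi\otimes\theta)=\sigma^*\xi\otimes\sigma^*\theta=0 .
\]
Cancelling $\Omega^*W^*$, we get $\sigma^*W_{\xi,e}=0$, that is, $(W_{\xi,e})^*\sigma=0$, for every $e\in\h$. For $e=\lambda(t_0)^{-1}\xi$ the function in \eqref{mult} is non-zero near $t_0$. So each function in $\sigma(\h)$ vanishes almost everywhere near each $t_0\in G$, which contradicts $\sigma\neq0$.
\end{proof}

We can now prove the theorem of Giselsson and Turowska.

\begin{thm}[{\cite[Theorem 4.5]{GT}}]\label{main}
Let $G$ be a locally compact group, $\omega$ a weight inverse with $2$-cocycle $\Omega$, and $\sigma\in\spec A(G,\omega)$. Suppose that $\ker\Omega^*=\{0\}$ and $\sigma^*(\h)\cap\omega^*(\h)\ne\{0\}$. Then:
\begin{enumerate}
\item[(i)] $\sigma$ is a weight inverse;
\item[(ii)] $S(\sigma)\sigma=S(\omega)\omega$;
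\item[(iii)] the operator $T_\sigma\colon\omega\xi\mapsto\sigma\xi$, $\xi\in\h$, is closable, and its closure belongs to $G_{\mathbb C,\lambda}$.
\end{enumerate}
\end{thm}

\begin{proof}
(ii) Apply Proposition \ref{parseval} to $\sigma$ and to $\omega$, with the same unit vector $\theta\in\sigma^*(\h)\cap\omega^*(\h)$. It gives $[\sigma\xi,\sigma\xi]=[\omega\xi,\omega\xi]$ for all $\xi$. As the form is symmetric, polarisation yields $[\sigma\xi,\sigma\eta]=[\omega\xi,\omega\eta]$, and this is (ii) by \eqref{transpose}.

(i) Since $S(\omega)\omega$ is injective, (ii) shows that $\sigma$ is injective. So is $\sigma^*$, by Lemma \ref{range}. Moreover, $\sigma\sigma^*\otimes\sigma\sigma^*=\Gamma(\sigma)\Omega\Omega^*\Gamma(\sigma)^*\le\Gamma(\sigma\sigma^*)$.

(iii) By (ii), every $(x,y)\in\Gr(\omega,\sigma)$ satisfies $S(\omega)x=S(\sigma)y$. As $S(\sigma)$ is injective, $\Gr(\omega,\sigma)$ is the graph of an operator $T$, which is the closure of $T_\sigma$. It is non-zero and densely defined, and it is affiliated with $VN(G)$ because $\omega$ and $\sigma$ commute with $VN(G)'$. By Section 3, the graphs of $T\otimes T$ and $\Gamma(T)$ are the two ends of the chain
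\[
\Gr(\omega\otimes\omega,\sigma\otimes\sigma)=\Gr(\Gamma(\omega)\Omega,\Gamma(\sigma)\Omega)=\Gr(\Gamma(\omega),\Gamma(\sigma)).
\]
Here the first equality is \eqref{spec}, and the second is \eqref{dense}, as $\Omega$ has dense range.
\end{proof}

\subsection{Weights extended from subgroups}

The proof of Theorem \ref{main} is complete, and we turn to its applications. Let $H$ be a closed subgroup of $G$ and $N=\lambda(H)''$. There is a normal $*$-isomorphism $\iota_H\colon VN(H)\to N$ with $\iota_H(\lambda_H(h))=\lambda(h)$, see \cite{Herz}, and it intertwines the coproducts. So if $\omega_H\in VN(H)$ is a weight inverse with $2$-cocycle $\Omega_H$, then $\omega=\iota_H(\omega_H)$ is a weight inverse with $2$-cocycle $\Omega=(\iota_H\otimes\iota_H)(\Omega_H)\in N\bar\otimes N$.

A point $s\in G$ lies in the \emph{support} of $x\in VN(G)$ if every neighbourhood of $s$ contains the support of some $u\in A(G)$ with $(x,u)\ne0$. We use the theorem of Takesaki and Tatsuuma \cite[Theorem 3]{TT} that every $x\in VN(G)$ with support in $H$ belongs to $N$.

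The next statement is proved in \cite[Theorem 4.21]{GT} under the assumption that the spectrum is already known to embed in $G_{\mathbb C,\lambda}$. An argument with supports, modelled on Eymard's determination of $\spec A(G)$, shows that the assumption is not needed.

\begin{thm}\label{reduction}
For every closed subgroup $H$ of $G$ and every weight inverse $\omega_H\in VN(H)$,
\[
\spec A(G,\iota_H(\omega_H))=\{\lambda(s)\iota_H(\tau)\mid s\in G,\ \tau\in\spec A(H,\omega_H)\}.
\]
\end{thm}

\begin{proof}
By \eqref{spec}, the left-hand side is invariant under left multiplication by $\lambda(G)$ and meets $N$ exactly in $\iota_H(\spec A(H,\omega_H))$. It remains to show that each of its elements $\sigma$ lies in some $\lambda(s)N$.

Let $s,t\in G$ with $s^{-1}t\notin H$, and choose neighbourhoods $U$ of $s$ and $V$ of $t$ with $UH\cap VH=\emptyset$. If $u,v\in A(G)$ are supported in $U$ and $V$, then $u\otimes v$ annihilates $\lambda(gh)\otimes\lambda(gk)$ for all $g\in G$ and $h,k\in H$. By separate weak$^*$ continuity of the product, it annihilates $\Gamma(VN(G))(N\bar\otimes N)$. Hence
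\[
(\sigma,u)(\sigma,v)=(\Gamma(\sigma)\Omega,u\otimes v)=0,
\]
so $s$ and $t$ cannot both lie in the support of $\sigma$. The support is therefore contained in a single coset $sH$. Then $\lambda(s)^{-1}\sigma$ is supported in $H$ and belongs to $N$.
\end{proof}

Recall that $H$ is a \emph{[SIN]-group} if the conjugation-invariant neighbourhoods of its identity form a neighbourhood base. Abelian, compact and discrete groups are examples. For such groups $VN(H)$ is finite \cite[13.10.5]{Dix}.

\begin{cor}\label{sin}
Let $H$ be a closed [SIN]-subgroup of $G$, let $\omega_H\in VN(H)$ be a weight inverse, and put $\omega=\iota_H(\omega_H)$. Then the conclusions of Theorem \ref{main} hold for every $\sigma\in\spec A(G,\omega)$.
\end{cor}

\begin{proof}
The algebras $N\bar\otimes N$ and $M_2(N)$ are finite. By polar decomposition, their injective elements have dense range. Since $\omega\otimes\omega$ is injective, so is $\Omega$, and hence $\ker\Omega^*=\{0\}$.

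Write $\sigma=\lambda(s)\sigma_0$ with $\sigma_0\in N\cap\spec A(G,\omega)$, by Theorem \ref{reduction}. The matrix
$\left(\begin{smallmatrix}\sigma_0^*&-\omega^*\\0&0\end{smallmatrix}\right)\in M_2(N)$
does not have dense range, so $\sigma_0^*\zeta=\omega^*\eta$ for some $(\zeta,\eta)\ne(0,0)$. This vector is non-zero, because $\omega^*$ is injective and so is $\sigma_0^*$, by Lemma \ref{range}. It lies in $\sigma^*(\h)\cap\omega^*(\h)$, so Theorem \ref{main} applies.
\end{proof}

The use of finiteness here follows \cite[Corollary 4.17, Proposition 4.18]{GT}. Theorem \ref{reduction} and Corollary \ref{sin} contain the results for $H=G$ a [SIN]-group, for central weights on abelian or compact subgroups, and for arbitrary weights on compact subgroups. These have three separate proofs in \cite[Proposition 4.18, Theorems 4.20 and 4.22]{GT}.

\section{Some remarks and an open question}

The identity $\sum_jf_j(t)^2=[\sigma\xi,\sigma\xi]$ is the familiar relation $\lambda(t)^{\mathsf T}\lambda(t)=I$ between the coefficients of a real orthogonal representation. Formally, $\sum_jA_j^2$ is a slice of the product $(S\otimes\mathrm{id})(W\Omega)\,W\Omega$, which is considered heuristically after \cite[Proposition 4.2]{GT} and is undefined in general. Proposition \ref{parseval} gives a meaning to this slice, as a quadratic form on $\sigma^*(\h)$, for every group and every character.

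Each hypothesis of Theorem \ref{main} has one role. The intersection of the ranges supplies the vector $\theta$ in \eqref{formula}, and $\ker\Omega^*=\{0\}$ allows $\Omega$ to be cancelled. We do not know whether either can be omitted. In particular, we do not settle \cite[Question 5.1]{GT}, which asks whether the spectrum embeds in $G_{\mathbb C,\lambda}$ for all $G$ and $\omega$.

\end{document}
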